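# An arithmetic residue formula for singular varieties and for families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köhler and Roessler proved a Bott residue formula for the arithmetic Chern numbers of a regular projective arithmetic variety with a $\mathbb G_m$-action. We prove a localization formula for the arithmetic cycle class of every invariant integral subscheme, with no restriction on its singularities. The local term is an explicit arithmetic Segre class of the normal cone along the fixed scheme. This gives residue formulas for singular varieties, for arbitrary projective families, and in all degrees. The proof does not use analytic torsion.

## 1. Previous results and what is new

Let $T=\mathbb G_m$ act on a regular scheme $Y$ that is projective and flat over $\mathbb Z$. Assume that the fixed scheme $F$ is flat over $\mathbb Z$, and let $N$ be its normal bundle. Let $\hat\alpha$ be a polynomial of degree $\dim Y$ in arithmetic Chern classes of equivariant Hermitian bundles. Köhler and Roessler [KR, Thm. 2.11] proved
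$$
\widehat{\deg}\,\hat\alpha=\widehat{\deg}\,\frac{\hat\alpha|_F}{\hat e(\bar N)}+\frac12\int_{Y(\mathbb C)}\alpha\,S^{\rm B}-\frac12\int_{F(\mathbb C)}\alpha\,\frac{r(N)}{e(N)}. \tag{1}
$$
Here $e$ is the equivariant Euler class, $S^{\rm B}$ is Bismut's current [B], and $r$ is an explicit additive class. Their proof combines the arithmetic Lefschetz formula, arithmetic Riemann–Roch, and the comparison of analytic torsions by Bismut and Goette [BG].

To my knowledge, (1) is still the most general arithmetic residue formula. The closest later results are these:

- Köhler [K] made $S^{\rm B}$ more explicit for isolated fixed points.
- Tang extended the $K$-theoretic Lefschetz formula for $\mu_n$-actions to generically smooth morphisms [T1], and to singular schemes with smooth generic fibre [T2].
- Li [L] extended the Bismut–Goette comparison to smooth Kähler fibrations.

All of these require smooth complex fibres. Over a field, without metrics, localization on singular varieties is due to Rossmann [R], Edidin–Graham [EG] and Brion [Br].

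Our main result, Theorem A, is an identity of equivariant arithmetic cycle classes
$$[Z]=j_*\hat s(Z)+a(S_Z),$$
where $Z\subset Y$ is an invariant integral subscheme and $j:F\to Y$ is the inclusion. It goes beyond (1) in four ways.

1. The scheme $Z$ may have arbitrary singularities, including on its generic fibre.
2. The identity concerns cycle classes, and $Y$ need only be quasi-projective.
3. It gives a residue formula in every degree for every invariant projective morphism $Y\to B$. The morphism need not be flat or generically smooth.
4. The fixed scheme may have components in positive characteristic.

Theorem B evaluates the local term for $Z=Y$, and §8 recovers (1) with its constants.

Following a remark of Bismut, [KR] suggested that (1) should have a proof without torsion. Our argument provides one. The dévissage in Lemma 3 is the one used in algebraic localization [Br, EG]. Nilpotence plays a comparable role in Liu and Ma's localization of $\eta$-invariants [LM]. The Gaussian forms come from [B], and Green currents were constructed by complex powers in [BY].

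## 2. Equivariant arithmetic cycles

### 2.1. Standard facts

A *variety* is a regular scheme that is quasi-projective over $\mathbb Z$. We treat connected components separately. On a component of positive characteristic there are no currents, and arithmetic Chow groups are ordinary Chow groups. All Chow groups have rational coefficients. Metrics and currents satisfy the usual reality and conjugation conditions. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

Let $\widehat{CH}_{\rm cur}(X)$ be the group of pairs $(W,g)$, with $W$ a cycle and $g$ an arbitrary current of the appropriate type, modulo the Gillet–Soulé relations. Put
$$[W]=(W,0),\qquad a(g)=(0,g),\qquad \operatorname{curv}(W,g)=\delta_W+dd^cg.$$
The Gillet–Soulé ring $\widehat{CH}(X)$ consists of the classes with smooth curvature. We use the arithmetic Chern classes of [GS2] and the following standard facts [GS1, KM, BKK].

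**(F1)** The group $\widehat{CH}_{\rm cur}(X)$ is a $\widehat{CH}(X)$-module, and curv is multiplicative. One has $x\cdot a(g)=a(\operatorname{curv}(x)g)$. For smooth $\eta$, one has $a(\eta)\cdot y=a(\eta\operatorname{curv}y)$.

**(F2)** A projective morphism $f$ has a direct image on $\widehat{CH}_{\rm cur}$, and $f_*(f^*x\cdot y)=x\cdot f_*y$. If $f$ is also smooth, then $f_*$ preserves $\widehat{CH}$ and commutes there with base change. In that case $f^*$ extends to $\widehat{CH}_{\rm cur}$, and $f_*(x\cdot f^*y)=f_*x\cdot y$.

**(F3)** If $\sigma\ne0$ is a rational section of a Hermitian line bundle $\bar L$ on an integral subscheme $W$, then
$$\hat c_1(\bar L)[W]=[\operatorname{div}\sigma]-a(\log|\sigma|^2\delta_W).$$

For $x\in\widehat{CH}(X\times\mathbb P^1)$, these facts give
$$x|_0-x|_\infty=a\Big(\int_{\mathbb P^1}\operatorname{curv}(x)\log|z|^2\Big). \tag{2}$$

We also use the usual splitting construction. On a complete flag bundle $\varpi$ there is a monomial $m$ in first Chern classes with $\varpi_*m=\pm1$. In particular $\varpi^*$ is injective. A filtered Hermitian bundle is the restriction at $0$ of a Hermitian bundle over $X\times\mathbb P^1$ whose restriction at $\infty$ is the orthogonal sum of the graded quotients. Both constructions respect $T$-actions.

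### 2.2. Equivariant currents

A *$T$-variety* is a variety with a $T$-action and a linearized ample line bundle. All metrics are $S^1$-invariant. Let $v$ be the holomorphic vector field generating the action, so that $v=wx\,\partial_x$ on a line of weight $w$.

An *equivariant current* is a Laurent polynomial in a variable $t$ whose coefficients are $S^1$-invariant currents. We give $t$ bidegree $(1,1)$ and put
$$\bar\partial_t=\bar\partial-2\pi it\,\iota_v,\qquad \partial_t=\partial+2\pi it\,\iota_{\bar v},\qquad D=\tfrac{i}{2\pi}\partial_t\bar\partial_t .$$
The first two operators are anticommuting differentials, and *closed* means killed by both. For an invariant function $f$ we have $Df=dd^cf-t\,v(f)$. For an even equivariant form $\eta$, the Leibniz rule gives
$$\eta\,Dg-(D\eta)g=\tfrac{i}{2\pi}\big(\partial_t\bar\partial_t(\eta g)-\partial_t(\bar\partial_t\eta\cdot g)+\bar\partial_t(\partial_t\eta\cdot g)\big). \tag{3}$$
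Functions of an even form are defined by Taylor expansion about its component of form degree zero.

### 2.3. The Borel construction

For a $T$-variety $X$ let
$$X_n=(X\times(\mathbb A^{n+1}\smallsetminus0))/T.$$
This is a Zariski locally trivial bundle over $\mathbb P^n$ with fibre $X$, and $X_0=X$. An invariant cycle $W$ gives cycles $W_n$. Using the unit sphere of $\mathbb C^{n+1}$, an equivariant Hermitian bundle $\bar E$ gives Hermitian bundles $\bar E_n$. Write $[W]$ and $\hat c_k(\bar E)$ for the resulting sequences of classes. Let $\chi$ be the trivial Hermitian line bundle of weight one, and write $t=\hat c_1(\chi)$.

The Chern–Weil map [BGV, Ch. 7] substitutes $c_1(\chi_n)$ for $t$ and takes the horizontal part. In a local trivialization it involves only pull-back from the fibre, contraction, and multiplication by smooth forms. It therefore applies to equivariant currents that are polynomial in $t$.

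This map is compatible with products and direct images, and it sends $\partial_t+\bar\partial_t$ to $d$. It preserves bidegrees, because the horizontal spaces are complex. Hence it sends $D$ to $dd^c$. It sends $\delta_W$ to $\delta_{W_n}$, and the equivariant Chern forms of $\bar E$ to the Chern forms of $\bar E_n$. In each degree it is injective for large $n$.

Thus a polynomial equivariant current $g$ defines a sequence of classes $a(g)$, which vanishes when $g\in\operatorname{im}\partial_t+\operatorname{im}\bar\partial_t$. Inside $\bigoplus_k\prod_n\widehat{CH}^k_{\rm cur}(X_n)$ define:

- $\hat A^+(X)$, the $\mathbb Q[t]$-module generated by all $[W]$ and $a(g)$;
- $\hat R^+(X)$, the $\mathbb Q[t]$-algebra generated by all $\hat c_k(\bar E)$ and all $a(\eta)$ with $\eta$ smooth.

Put $\hat A=\hat A^+[t^{-1}]$ and $\hat R=\hat R^+[t^{-1}]$. An identity in $\hat A(X)$ means that, after multiplication by one fixed power of $t$, it holds on every $X_n$. Each class has a well-defined equivariant curvature, with $\operatorname{curv}a(g)=Dg$. For classes in $\hat R$, we denote the curvature by dropping the hat.

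**Lemma 1.** The group $\hat A^+(X)$ is an $\hat R^+(X)$-module, and equivariant projective direct images preserve $\hat A^+$. If the action is trivial, then $\hat A^+(X)=\widehat{CH}_{\rm cur}(X)[t]$.

*Proof.* Direct images and multiplication by $a(\eta)$ preserve $\hat A^+$, as one sees on generators. By (F1), it remains to treat $\hat c_k(\bar E)[W]$ for $W$ invariant and integral.

The global sections of a linearized line bundle form a graded module. Twisting by the ample bundle and dividing homogeneous sections, we see that for each equivariant line bundle $L$, some $L\otimes\chi^w$ has a nonzero invariant rational section $\sigma$ on $W$. Applying (F3) on each $X_n$ gives
$$(\hat c_1(\bar L)+wt)[W]=[\operatorname{div}\sigma]-a(\log|\sigma|^2\delta_W). \tag{4}$$
The components of $\operatorname{div}\sigma$ are invariant, so this settles line bundles.

In general, use the flag bundle of $E$ to write
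$$\hat c_k(\bar E)[W]=\pm\varpi_*\big(m\,\varpi^*\hat c_k(\bar E)\,[\varpi^{-1}W]\big).$$
By (2), $\varpi^*\hat c_k(\bar E)$ is a polynomial in first Chern classes plus $a(\eta)$, with $\eta$ a smooth equivariant form. This reduces us to line bundles.

For a trivial action, $X_n=X\times\mathbb P^n$, and $\widehat{CH}_{\rm cur}(X)[t]$ clearly surjects onto $\hat A^+(X)$. If $\sum_{k\le n}y_kt^k$ maps to zero, its direct image from $X\times\mathbb P^n$ to $X$ gives $y_n=0$. This proves injectivity. ∎

The fixed scheme $X^T$ is regular, and its normal bundle has only nonzero weights. Indeed, it is locally cut out by the members of nonzero weight in a homogeneous regular system of parameters.

## 3. Statement of the results

Let $Y$ be a connected $T$-variety with nontrivial action. Let $j:F\to Y$ be the fixed scheme and $N=\bigoplus_{w\ne0}N_w$ its normal bundle. Fix an invariant Kähler metric $h$ on $Y(\mathbb C)$, with form
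$$\omega=\tfrac{i}{2\pi}\sum h_{k\bar l}\,dz_k\wedge d\bar z_l,$$
and give $N$ the induced metric. Let $Z\subset Y$ be an invariant integral closed subscheme not contained in $F$.

**The global term.** Put
$$\Phi=-t^{-2}D\omega=|v|^2-t^{-1}\partial\iota_v\omega,\qquad G_s=-t^{-2}\omega\,\Phi^{s-1}.$$
For large $\operatorname{Re}s$, the form $G_s$ extends by zero across $F(\mathbb C)$ with any prescribed finite differentiability. Since $\Phi$ is closed,
$$DG_s=\Phi^s. \tag{5}$$
The currents $G_s\delta_Z$ continue meromorphically in $s$ (see §5). Writing CT for the constant term of the Laurent expansion at $s=0$, define
$$S_Z=\operatorname{CT}(G_s\delta_Z).$$

**The local term.** Let $p:\mathbb P(N)\to F$ be the bundle of lines. Put $\hat\lambda=\hat c_1(\mathcal O(-1))$, using the action and metric induced by $N$. On the total space of $N$ put
$$\mu_N(x)=\sum_w w|x_w|^2,\qquad \Phi_N=-t^{-1}D\mu_N.$$
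The function part of $\Phi_N$ is $\sum w^2|x_w|^2$, so $e^{-\Phi_N}$ has Gaussian decay. Integration along the fibres of $\mathcal O(-1)\to\mathbb P(N)$ defines smooth equivariant forms
$$\Theta=\int_{\rm fibre}e^{-\Phi_N},\qquad \Lambda=\int_{\rm fibre}\big(\log|x|^2-\Gamma'(1)\big)e^{-\Phi_N}.$$
Proposition 4 constructs the unique class $\hat\Theta\in\hat R(\mathbb P(N))$ satisfying
$$\operatorname{curv}\hat\Theta=\Theta,\qquad \hat\lambda\,\hat\Theta+a(\Lambda)=1. \tag{6}$$
Let $C\subset N$ be the normal cone in $Z$ of its fixed scheme $Z\cap F$. Define
$$\hat s(Z)=p_*\big(\hat\Theta\cdot[\mathbb P(C)]\big)\in\widehat{CH}_{\rm cur}(F)[t^{\pm1}].$$
This class depends only on the graded Hermitian bundle $\bar N$ and the cycle $[\mathbb P(C)]$.

**Theorem A.** In $\hat A(Y)$,
$$\boxed{[Z]=j_*\hat s(Z)+a(S_Z).}$$

Let $\Omega_w$ be $\frac i{2\pi}$ times the curvature of $\bar N_w$. Let $\hat e(\bar N)$ be the equivariant top Chern class, which is invertible in $\hat R(F)$. Define the closed form
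$$\mathcal R(\bar N)=\sum_w\operatorname{Tr}\frac{\log w^2+\log(1+\Omega_w/wt)}{wt+\Omega_w}.$$

**Theorem B.** One has
$$\hat s(Y)=p_*\hat\Theta=\hat e(\bar N)^{-1}\big(1+a(\mathcal R(\bar N))\big).$$

**Corollary C (residue formula).** Let $f:Y\to B$ be an equivariant projective morphism to a variety with trivial action. Let $\hat\alpha\in\hat R^+(Y)$, for example any polynomial in equivariant arithmetic Chern classes. Then
$$f_*(\hat\alpha\,[Z])=(f|_F)_*\big(\hat\alpha|_F\cdot\hat s(Z)\big)+a\big(f_*(\alpha S_Z)\big)$$
in $\widehat{CH}_{\rm cur}(B)[t^{\pm1}]$. The left side is a polynomial in $t$ whose constant term is the ordinary, non-equivariant direct image. In particular, for $B=\operatorname{Spec}\mathbb Z$ and $\hat\alpha$ of degree $\dim Z$,
$$\widehat{\deg}(\hat\alpha\,[Z])=\widehat{\deg}\big(\hat\alpha|_F\cdot\hat s(Z)\big)+\frac12\operatorname{CT}\int_{Z(\mathbb C)}\alpha\,G_s. \tag{7}$$

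*Proof.* Multiply Theorem A by $\hat\alpha$, and apply (F2) and Lemma 1. Restricting to $n=0$ in the Borel construction sets $t=0$ and forgets the action. ∎

The regular ambient scheme is no restriction in (7). Let $Z$ be any integral projective $\mathbb Z$-scheme with a $T$-action and a linearized ample bundle $\mathcal O(1)$. If $E$ is an equivariant bundle on $Z$, then $E(k)$ is an equivariant quotient of a graded free module for large $k$. So $Z$ embeds equivariantly in a product $Y$ of a projective space and Grassmannians, to which any finitely many given bundles extend. Metrics that are smooth in local embeddings extend by a partition of unity and averaging.

For a split torus of higher rank, the results apply to a generic cocharacter, which has the same fixed scheme.

## 4. Algebraic localization and the class $\hat\Theta$

**Lemma 2.** If $g$ is an equivariant current and $Dg$ is smooth, then $g$ is smooth modulo $\operatorname{im}\partial_t+\operatorname{im}\bar\partial_t$.

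*Proof.* We may assume that $g$ is polynomial in $t$. Consider the first-quadrant double complex of polynomial equivariant currents modulo smooth ones.

Fix the first degree and filter by powers of $t$. The filtration is finite. Its graded pieces are the $\bar\partial$-complexes of invariant currents modulo invariant forms. These are exact, because forms and currents compute the same Dolbeault cohomology and we can average over $S^1$. Thus the double complex is exact for $\bar\partial_t$, and likewise for $\partial_t$.

We claim that every closed element $x$ lies in $\operatorname{im}\partial_t\bar\partial_t$, and we argue by induction on the first degree. Write $x=\partial_ty$. Then $\bar\partial_ty$ is closed and has smaller first degree, so $\bar\partial_ty=\bar\partial_t\partial_tz$. Hence $y-\partial_tz=\bar\partial_tz'$, and $x=\partial_t\bar\partial_tz'$.

Apply the claim to $\bar\partial_tg$. We obtain $\bar\partial_t(g-\partial_tu)=0$, and so $g=\partial_tu+\bar\partial_tu'$ in the quotient. Averaging restores the reality and conjugation conditions. ∎

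**Lemma 3.** Let $X$ be a $T$-variety.

(a) If $x\in\hat R(X)$ restricts to zero on $X^T$, then $x=a(\gamma)$ with $\gamma$ smooth. If also $\operatorname{curv}x=0$, then $x=0$.

(b) Let $\bar L$ be an equivariant Hermitian line bundle whose weights on $X^T$ are all nonzero. Then there are $\hat\psi\in\hat R(X)$ and a smooth equivariant form $\gamma$ with
$$\hat c_1(\bar L)\,\hat\psi+a(\gamma)=1.$$

*Proof.* Let $W$ be invariant, integral and not contained in $X^T$. A linearized very ample bundle has nonzero sections of two different weights on $W$, since otherwise the action on $W$ would be trivial. Their ratio $\sigma$ is a rational function of some weight $w\neq0$. By (4),
$$wt[W]=[\operatorname{div}\sigma]-a(\log|\sigma|^2\delta_W).$$
Induction on dimension now gives $[X]=j_*y+a(g)$, where $j:X^T\to X$ is the inclusion and $y\in\hat A(X^T)$.

If $j^*x=0$, the projection formula yields
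$$x=x[X]=a(\operatorname{curv}(x)\,g).$$
This vanishes if $\operatorname{curv}x=0$. In general, $D(\operatorname{curv}(x)g)=\operatorname{curv}x$ is smooth, so Lemma 2 proves (a).

For (b), note that $\hat c_1(\bar L)-wt$ is nilpotent on a fixed component where $L$ has weight $w$, because it is an ordinary first Chern class there. For large $k$, the class
$$x=\prod_w\big(1-\hat c_1(\bar L)/wt\big)^k$$
therefore restricts to zero on $X^T$, the product being over the weights that occur. It has the form $1-\hat c_1(\bar L)\hat\psi$. Now apply (a). ∎

**Proposition 4.** Let $\bar N$ be any orthogonally graded Hermitian bundle with nonzero weights on a variety $F$ with trivial action. There is a unique class $\hat\Theta$ satisfying (6). For every solution of $\hat\lambda\hat\psi+a(\gamma)=1$ on $\mathbb P(N)$, it is given by
$$\hat\Theta=\hat\psi+a(\gamma\Theta-\psi\Lambda). \tag{8}$$
It is compatible with base change and with restriction to graded subbundles.

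*Proof.* The fixed scheme of $\mathbb P(N)$ is $\coprod_w\mathbb P(N_w)$. On $\mathbb P(N_w)$, the class $\hat\lambda$ is $wt$ plus a nilpotent class, so it is invertible. Two solutions of (6) thus agree on the fixed scheme and have the same curvature. They are equal by Lemma 3(a). The compatibilities follow from this uniqueness.

A pair $(\hat\psi,\gamma)$ exists by Lemma 3(b). The form $e^{-\Phi_N}$ is closed, decays rapidly, and restricts to $1$ on the zero section. On the total space of $\mathcal O(-1)$ we have $D\log|x|^2=\delta_0-\lambda$, where $\delta_0$ is integration over the zero section. Integration along the fibres shows that $\Theta$ is closed and that
$$D\Lambda=1-\lambda\Theta.$$
We also have $D\gamma=1-\lambda\psi$. The curvature of the right side of (8) is therefore
$$\psi+(1-\lambda\psi)\Theta-\psi(1-\lambda\Theta)=\Theta.$$
Its product with $\hat\lambda$ is
$$1-a(\gamma)+a\big(\gamma(1-D\Lambda)-(1-D\gamma)\Lambda\big).$$
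By (3), $a(\Lambda D\gamma-\gamma D\Lambda)=0$, so this product equals $1-a(\Lambda)$. ∎

## 5. Complex powers along the exceptional divisor

Let $\pi:\tilde Y\to Y$ be the blow-up of $F$. It is a $T$-variety with exceptional divisor $E=\mathbb P(N)$. Give $\mathcal O(E)$ an invariant metric extending the metric on $\mathcal O(E)|_E=\mathcal O(-1)$. Let $\rho$ be the squared norm of its canonical section.

Let $\tilde Z$ be the strict transform of $Z$. The divisor of the canonical section on $\tilde Z$ is the cycle $V=[\mathbb P(C)]$. We omit $\pi^*$ from the notation for forms.

If $z$ is a local equation of $E(\mathbb C)$, then $|v|^2$ and $\rho$ are positive smooth multiples of $|z|^2$. Choose a resolution of $\tilde Z(\mathbb C)$ on which $z$ is locally a monomial. Integration by parts in the monomial coordinates continues $|v|^{2s}\delta_{\tilde Z}$ meromorphically to $\mathbb C$, as in [A]. Differentiating in $s$ does the same for $|v|^{2s}\log\rho\,\delta_{\tilde Z}$.

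The forms $\Phi^s$ and $G_s$, and their derivatives, are finite sums of terms $|v|^{2(s-k)}\eta(s)$, with $\eta(s)$ smooth and polynomial in $s$. Their products with $\delta_{\tilde Z}$ and with $\log\rho\,\delta_{\tilde Z}$ therefore continue meromorphically. So does $G_s\delta_Z=\pi_*(G_s\delta_{\tilde Z})$.

**Proposition 5.** One has
$$\operatorname{CT}(\Phi^s\delta_{\tilde Z})=\delta_{\tilde Z}-\Theta\,\delta_V,$$
$$\operatorname{CT}(\Phi^s\log\rho\,\delta_{\tilde Z})=\log\rho\,\delta_{\tilde Z}-\Lambda\,\delta_V .$$

*Proof.* Both statements are local, and they are clear away from $E$.

*Step 1: comparison with the normal bundle.* Near a point of $F(\mathbb C)$ choose holomorphic coordinates $(y,x)$ that linearize the circle action. Then $F=\{x=0\}$ and $v=\sum w_kx_k\partial_{x_k}$. These coordinates identify the neighbourhood with an open subset of $N$.

Let $K=i(v-\bar v)$. The real form $-2\pi\iota_K\omega$ is $d$-closed and vanishes along $F$. Let $\mu$ be its local primitive with $\mu|_F=0$. Then $\mu$ is invariant and $\omega-t\mu$ is closed, so
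$$\Phi=-t^{-1}D\mu.$$
Moreover,
$$\frac{\partial\mu}{\partial\bar x_l}=\sum_kh_{k\bar l}(y,x)\,w_kx_k,$$
and $h_{k\bar l}(y,0)=0$ unless $w_k=w_l$. Since $\mu$ is real, it follows that $\mu-\mu_N$ vanishes to order at least three along $x=0$.

Use a blow-up chart $x=z(1,u)$. Express forms in the frame consisting of $dz/z$, $du$, $dy$ and their conjugates. The dual vector fields, and also $v$, preserve the ideal $(z,\bar z)^3$. The function $\mu_N$ is $|z|^2$ times a function of $(u,y)$. Hence, coefficientwise in this frame,
$$\Phi_N=|z|^2Q,\qquad \Phi=|z|^2\big(Q+O(|z|)\big). \tag{9}$$
The coefficients of $Q$ are smooth functions of $(u,y)$ alone, and the function part of $Q$ is positive.

*Step 2: the singular part.* Put $b=\frac i{2\pi}\,dz\wedge d\bar z/|z|^2$, and let $q(s)$ be the coefficient of $b$ in $Q^s$. This is a smooth form in $(u,y)$, entire in $s$. Since $q(0)=0$, we can write
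$$q(s)=q_1s+q_2s^2+\cdots.$$
By (9),
$$\Phi^s=|z|^{2s}\big(b\,q(s)+P_s\big),\qquad P_0=1.$$
Here $P_s$ is entire in $s$. It is a sum of products of bounded forms with $1$, $dz/z$, $d\bar z/\bar z$ and $|z|b$, with bounds locally uniform in $s$.

On the resolution, write $z=\prod\zeta_k^{m_k}$, so that $dz/z=\sum m_k\,d\zeta_k/\zeta_k$. Each of the four forms just listed is then locally integrable, even after multiplication by $|z|^{-\epsilon}$ for small $\epsilon>0$. Therefore
$$|z|^{2s}P_s\,\delta_{\tilde Z}\qquad\text{and}\qquad |z|^{2s}P_s\log|z|^2\,\delta_{\tilde Z}$$
are holomorphic for $\operatorname{Re}s>-\epsilon/2$. Their values at $0$ are $\delta_{\tilde Z}$ and $\log|z|^2\delta_{\tilde Z}$.

For the remaining term, the Poincaré–Lelong formula on $\tilde Z$ gives, near $s=0$,
$$|z|^{2s}b\,\delta_{\tilde Z}=s^{-2}dd^c\big(|z|^{2s}\delta_{\tilde Z}\big)=s^{-1}\delta_V+\text{holomorphic}.$$
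Differentiating in $s$ gives
$$|z|^{2s}\log|z|^2\,b\,\delta_{\tilde Z}=-s^{-2}\delta_V+\text{holomorphic}.$$
Multiplying by $q(s)$, we conclude that
$$
\begin{aligned}
\operatorname{CT}(\Phi^s\delta_{\tilde Z})&=\delta_{\tilde Z}+q_1\delta_V,\\
\operatorname{CT}(\Phi^s\log|z|^2\delta_{\tilde Z})&=\log|z|^2\delta_{\tilde Z}-q_2\delta_V.
\end{aligned}\tag{10}
$$

*Step 3: identification of $q_1$ and $q_2$.* We have $\int_{\mathbb C}f(|z|^2)\,b=\int_0^\infty f(\tau)\,d\tau/\tau$. For $\operatorname{Re}s>0$ we also have $\int_0^\infty\tau^se^{-\tau Q}\,d\tau/\tau=\Gamma(s)Q^{-s}$. Taking the coefficient of $b$ yields
$$\int_{\rm fibre}|z|^{2s}e^{-\Phi_N}=\Gamma(s)\,q(-s)=-q_1+\big(q_2-\Gamma'(1)q_1\big)s+O(s^2).$$
The left side is holomorphic near $0$, because $e^{-\Phi_N}$ is smooth and decays rapidly. Thus
$$q_1=-\Theta,\qquad q_2=\int_{\rm fibre}\big(\log|z|^2-\Gamma'(1)\big)e^{-\Phi_N}.$$

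Finally, $\log\rho=\log|z|^2+\phi$ with $\phi$ smooth and $\phi|_E=\log(|x|^2/|z|^2)$. Hence $q_2+\phi|_E\,\Theta=\Lambda$, and (10) proves both statements. ∎

## 6. Proof of Theorem A

The fixed scheme of $\tilde Y$ lies in $E$, so it equals $\coprod_w\mathbb P(N_w)$. The bundle $\mathcal O(E)$ has weight $w\neq0$ on $\mathbb P(N_w)$. Lemma 3(b) therefore gives
$$\hat c_1(\mathcal O(E))\,\hat\psi+a(\gamma)=1\quad\text{on }\tilde Y. \tag{11}$$
Multiply by $[\tilde Z]$ and apply (4) to the canonical section of $\mathcal O(E)$. We obtain
$$[\tilde Z]=\hat\psi\,[V]+a(g),\qquad g=(\gamma-\psi\log\rho)\,\delta_{\tilde Z}. \tag{12}$$
Taking curvatures gives $Dg=\delta_{\tilde Z}-\psi\,\delta_V$.

The currents $g$ and $Dg$ have order zero. For large $\operatorname{Re}s$, the form $G_s$ is of class $C^2$ and vanishes on $E$. So (3) applies with $\eta=G_s$, and $G_sDg=G_s\delta_{\tilde Z}$. Using (5), we get
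$$G_s\delta_{\tilde Z}-\Phi^sg=\tfrac i{2\pi}\big(\partial_t\bar\partial_t(G_sg)-\partial_t(\bar\partial_tG_s\cdot g)+\bar\partial_t(\partial_tG_s\cdot g)\big).$$
By §5, each of the currents $G_sg$, $\bar\partial_tG_s\cdot g$ and $\partial_tG_s\cdot g$ continues meromorphically. The constant term of the right side therefore lies in $\operatorname{im}\partial_t+\operatorname{im}\bar\partial_t$. Hence
$$a\big(\operatorname{CT}(G_s\delta_{\tilde Z})\big)=a\big(\operatorname{CT}(\Phi^sg)\big).$$

Proposition 5 gives
$$\operatorname{CT}(\Phi^sg)=g-(\gamma\Theta-\psi\Lambda)\,\delta_V.$$
Substituting in (12), we find
$$[\tilde Z]=\big(\hat\psi+a(\gamma\Theta-\psi\Lambda)\big)[V]+a\big(\operatorname{CT}(G_s\delta_{\tilde Z})\big),$$
where the first product is formed on $E$ and pushed forward to $\tilde Y$.

The restriction of (11) to $E$ is $\hat\lambda\hat\psi+a(\gamma)=1$. By (8), the class multiplying $[V]$ is therefore $\hat\Theta$. Now apply $\pi_*$. Since $\pi_*[\tilde Z]=[Z]$ and $\pi|_E=j\circ p$, the result is
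$$[Z]=j_*\hat s(Z)+a(S_Z).\qquad ∎$$

## 7. Proof of Theorem B

For $Z=Y$ the cone is $N$, so $\hat s(Y)=p_*\hat\Theta$. For every $\bar N$ of positive rank as in Proposition 4, put
$$\Delta(\bar N)=p_*\hat\Theta_N-\hat e(\bar N)^{-1}\big(1+a(\mathcal R(\bar N))\big)\in\widehat{CH}(F)[t^{\pm1}].$$
This class is compatible with base change. We show that it vanishes.

*Step 1: its curvature is zero.* At a given point of $F(\mathbb C)$, choose holomorphic frames of the $N_w$ that are orthonormal to first order. Over that point,
$$\Phi_N=\sum_w\frac wt\Big(\big\langle(wt+\Omega_w)x_w,x_w\big\rangle-\frac i{2\pi}\sum_kdx_{w,k}\wedge d\bar x_{w,k}\Big). \tag{13}$$
The Gaussian integral is therefore
$$p_*\Theta=\int_{N/F}e^{-\Phi_N}=\prod_w\det(wt+\Omega_w)^{-1}=e(\bar N)^{-1}. \tag{14}$$
Since $\mathcal R(\bar N)$ is closed, $\operatorname{curv}\Delta(\bar N)=0$.

Pull back to the flag bundles of the $N_w$, which is injective, and use the deformation of §2.1. Formula (2) applies to the class $\Delta$ of the deforming bundle, and its right side vanishes by what we have just shown. We may thus assume that $\bar N$ is an orthogonal sum of line bundles, each of a single weight.

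*Step 2: rank one.* Let $\bar L$ have weight $w$, and put $\hat c=\hat c_1(\bar L)$, so that $c=wt+\Omega_w$. By (13),
$$\Lambda_L=\frac wt\int_0^\infty\big(\log\tau-\Gamma'(1)\big)e^{-\tau wc/t}\,d\tau=-\frac{\log(wc/t)}{c}=-\mathcal R(\bar L).$$
Then (6) gives
$$\hat\Theta_L=\hat c^{-1}\big(1+a(\mathcal R(\bar L))\big), \tag{15}$$
so $\Delta(\bar L)=0$.

*Step 3: induction on the rank.* Let $\bar N=\bar L\oplus\bar N'$ with $N'\ne0$. The projection $\mathcal O(-1)\to p^*L$ is an invariant section of $p^*L\otimes\mathcal O(1)$ with divisor $\mathbb P(N')$. By (4),
$$\hat c-\hat\lambda=[\mathbb P(N')]-a\big(\log(|x_L|^2/|x|^2)\big).$$
Multiply by $\hat\Theta_N$ and push forward to $F$. Using (6) and $p_*1=0$, we get
$$
\begin{aligned}
\hat c\cdot p_*\hat\Theta_N&=p_*\hat\Theta_{N'}-a\Big(p_*\big(\Lambda+\Theta\log(|x_L|^2/|x|^2)\big)\Big)\\
&=p_*\hat\Theta_{N'}-a\Big(\int_{N/F}\big(\log|x_L|^2-\Gamma'(1)\big)e^{-\Phi_N}\Big).
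\end{aligned}
$$
Since $\Phi_N=\Phi_L+\Phi_{N'}$, the last integral factors. By (14) and Step 2 it equals $-\mathcal R(\bar L)/e(\bar N')$. The induction hypothesis now gives
$$\hat c\cdot p_*\hat\Theta_N=\hat e(\bar N')^{-1}\big(1+a(\mathcal R(\bar N')+\mathcal R(\bar L))\big).$$
Dividing by $\hat c$ proves $\Delta(\bar N)=0$. ∎

## 8. Special cases

### 8.1. The Köhler–Roessler formula

Take $Z=Y$ projective and set $t=2\pi i$, which is the normalization of [KR]. With signs as in [K, §4], the number $\int\alpha S^{\rm B}$ is the derivative at $0$ of
$$I(s)=\frac1{\Gamma(s)}\int_0^\infty\Big(\int_{Y(\mathbb C)}\alpha\,\frac\omega u\,e^{-4\pi^2\Phi/u}\Big)u^{s-1}\,du .$$
The integrals over $(0,1)$ and $(1,\infty)$ are continued separately. Integrating in $u$ first gives
$$I(s)=(4\pi^2)^s\,\frac{\Gamma(1-s)}{\Gamma(s)}\int_{Y(\mathbb C)}\alpha\,G_s.$$

Put $\kappa=\log4\pi^2-2\Gamma'(1)$ and $J=\sum_w\operatorname{Tr}(wt+\Omega_w)^{-1}$. The prefactor above is $s+\kappa s^2+O(s^3)$. By [KR, §2.2], $I$ is holomorphic at $0$, with $I(0)=-\int_{F(\mathbb C)}\alpha J/e(N)$. Hence
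$$\int\alpha S^{\rm B}=\int\alpha S_Y-\kappa\int_{F(\mathbb C)}\frac{\alpha J}{e(N)}.$$
The class $r$ of [KR] is $-\mathcal R-\kappa J$. The two terms containing $\kappa$ cancel in (1). Thus (1) is the special case of (7) given by Theorem B.

### 8.2. Cone singularities

Let $Z$ be flat of dimension $d+1$, and consider a component $\operatorname{Spec}\mathbb Z$ of $F$. Suppose that the cycle $V=[\mathbb P(C)]$ over this component is supported in a single $\mathbb P(N_w)$. Let $m$ be the degree of its generic fibre, and let
$$h(V)=\widehat{\deg}\big(\hat c_1(\mathcal O(1))^d[V]\big)$$
be its ordinary height.

On $\mathbb P(N_w)$, the class $\hat\Theta$ is given by (15) with $L=\mathcal O(-1)$. The coefficient of $X^{d-1}$ in $(\log w^2+\log(1-X))/(1-X)^2$ is $d(\log w^2+1-\sum_{k\le d}1/k)$. On this component we therefore have
$$\hat s(Z)=\frac m{(wt)^d}+\frac{y}{(wt)^{d+1}},\qquad \widehat{\deg}\,y=h(V)+\frac{dm}2\Big(\log w^2+1-\sum_{k=1}^d\frac1k\Big). \tag{16}$$
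So the residue at such a singular point involves the height of its projectivized tangent cone. Every flat integral subscheme of a projective space occurs as $V$: take $Z$ to be the cone over it.

### 8.3. A check on singular curves

Let $0<k<l$ be coprime and put $c=l-k$. Let $Z\subset\mathbb P^2_{\mathbb Z}$ be the closure of $u\mapsto(1:u^k:u^l)$. Use Fubini–Study metrics, and linearize $\mathcal O(1)$ so that $x_0$ is invariant. Take $\hat\alpha=\hat c_1(\mathcal O(1))^2$.

The point $(1:0:0)$ contributes $0$ to (7). At $(0:0:1)$ the tangent cone is a coordinate line of weight $-c$ and multiplicity $c$. By (16), this point contributes $l^2(\log c)/c$.

Put $f(\tau)=\log(1+e^{k\tau}+e^{l\tau})$, where $\tau=\log|u|^2$. The global term is
$$-\tfrac12\operatorname{CT}\int_{\mathbb R}f'^2\,(f'')^s\,d\tau.$$
Since $f''\sim c^2e^{-c\tau}$ at $+\infty$, the logarithms cancel, and (7) gives
$$h(Z)=\frac12\lim_{A\to\infty}\Big(l^2A-\int_{-\infty}^Af'^2\,d\tau\Big)=\frac12\int_{\mathbb R}ff''\,d\tau .$$
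This agrees with the value obtained by applying (F3) directly to the section $x_0$.
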